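# HÖRMANDER'S THEOREM FOR ANTICIPATING STOCHASTIC DIFFERENTIAL EQUATIONS

Claude

*Autonomous unpublished manuscript*

We study differential equations driven by Brownian motion, or by fractional Brownian motion with Hurst index $H>1/4$, whose initial point and smooth vector fields are arbitrary random variables. The data may depend on the whole driving path and need not be Malliavin differentiable. We prove that, under Hörmander's condition, the solution has a density at every time outside a set of Hausdorff dimension zero. This follows from a theorem on general processes having a local expansion in the iterated integrals of the noise, with a sharp bound on the dimension of the exceptional set. We also estimate the regularity of the density, with an exponent that is optimal in the elliptic case. Applications include a Krylov estimate and the absolute continuity of the marginal of every invariant measure, Markovian or not, of a hypoelliptic stochastic flow.

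**1. Introduction.** Let $B$ be a $d$-dimensional Brownian motion on a complete probability space $(\Omega,\mathcal F,\mathbb P)$, and consider in $\mathbb R^n$ the Stratonovich equation

$$dY_t=V_0(t,Y_t)\,dt+\sum_{i=1}^dV_i(t,Y_t)\circ dB^i_t,\qquad Y_0=y_0,\qquad 0\le t\le1.\tag{1.1}$$

When the data are deterministic and smooth, Hörmander's bracket condition [19] ensures that $Y_t$ has a smooth density for $t>0$. This theorem was extended to fractional Brownian motion and other Gaussian signals in [4, 8, 9].

Equation (1.1) keeps a meaning when the data anticipate $B$. Ocone and Pardoux [24] treated random $y_0$ and $V_0$. Coutin, Friz and Victoir [10] allowed all the vector fields to be random. They solved the equation path by path with Lyons' theory [22], showed that the result is a Stratonovich solution, and derived Wong–Zakai, large deviation and support theorems from the continuity of the Itô map.

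Continuity of the Itô map says nothing about densities. For anticipating equations these were studied by Masuda [23], by Caballero, Fernández and Nualart [6], and by Rovira and Sanz-Solé [27]. Those works reach conclusions at a prescribed time. They require deterministic diffusion fields, Malliavin differentiable data, and further conditions which prevent the data from cancelling the noise. To our knowledge, no Hörmander theorem is known in the generality of [10].

Cancellation is a real obstacle. The process $Y_t=B_t-B_u$ solves $dY=dB$ and vanishes at time $u$. If $u$ is random and takes every rational value with positive probability, then $Y_t$ has an atom at every rational time. Our main result is that, however the data are chosen, absolute continuity can fail only at very few times:

> *Let $y_0$ be any random point, and let $V_0,\dots,V_d$ be any random smooth vector fields satisfying Hörmander's condition along the solution. There is a deterministic set $E$ of Hausdorff dimension zero such that $(Y_{t_1},\dots,Y_{t_k})$ has a density for all distinct $t_1,\dots,t_k\notin E$.*

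This is Theorem 4. It holds for fractional Brownian motion with any $H>1/4$, and $E$ can be uncountable. Under moment assumptions we also obtain regularity. If $B$ is Brownian and the brackets of $V_1,\dots,V_d$ of length at most $r$ span, then at almost every time the density has $\sigma$ derivatives in $L^1$ for each $\sigma<1/r$. Thus the subelliptic exponent of Rothschild and Stein [26] survives arbitrary anticipation. Smoothness does not: for each $\sigma>1$ there is a bounded $y_0$ such that the law of $y_0+B_t$ fails to have $\sigma$ derivatives at every time.

The equation is used only through the Taylor expansion of its solution. Theorem 1 applies to any process that has an expansion with remainder $O(|t-s|^\beta)$ and whose coefficients satisfy a bracket condition of weight $\rho<\beta$. The exceptional times then have dimension at most $\rho/\beta$, and this value is attained.

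The proof counts information. To reconstruct $Y$ from $B$ with precision $\varepsilon$, it is enough to know about $\varepsilon^{-1/\beta}$ rounded Taylor coefficients. The noise contains about $\varepsilon^{-1/\rho}$ independent local components, each able to smooth the law of $Y$ at scale $\varepsilon$ at nearby times. Since $\beta>\rho$, the coefficients are almost independent of most of these components, whatever their dependence on $B$.

Several ingredients have precedents.

- Balancing a local approximation against its smoothing effect is the method of Fournier and Printems [16] and of Debussche and Romito [14], in the adapted setting.
- Entropy as a measure of anticipation goes back to Yor [30]. The combination of the chain rule with Pinsker's inequality is familiar from information theory; see, for instance, [25].
- The lift to a nilpotent group comes from [21, 26], and the density of the signature of fractional Brownian motion is studied in [3].
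- Davie [12] and Shaposhnikov [28] estimated occupation times of Brownian motion uniformly over Lipschitz perturbations. This is the closest precedent for Corollary 2.

Section 2 collects the facts we need on rough paths and densities. Section 3 proves the general theorem and its sharpness. Section 4 applies it to anticipating equations.

**2. Rough paths.** From now on $B$ is a $d$-dimensional fractional Brownian motion with index $H\in(1/4,1)$, and $B^0_t=t$. We write $\dim$ for Hausdorff dimension. Constants $C$ may change from line to line.

2.1. *Algebraic preliminaries.* Let $T^N$ be the tensor algebra over $\mathbb R^{1+d}$ truncated at level $N$. It has an orthonormal basis $e_w=e_{i_1}\cdots e_{i_k}$, indexed by the words $w=i_1\cdots i_k$ of length at most $N$ in the letters $0,\dots,d$. The *weight* $\|w\|$ counts $1$ for each letter $0$ and $H$ for each other letter. The dilations $\delta_he_w=h^{\|w\|}e_w$ are automorphisms of $T^N$.

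A word is *proper* if its last letter is not $0$. Put

$$e_{[w]}=[e_{i_1},[\dots,[e_{i_{k-1}},e_{i_k}]]].$$

Let $\mathfrak n$ be the span of the $e_{[w]}$ with $w$ proper, and let $D$ be its dimension. Let $\mathfrak n_\rho$ be the span of those with $\|w\|\le\rho$. Then $\mathfrak n$ is an ideal of the free nilpotent Lie algebra $\mathfrak g=\mathbb Re_0\oplus\mathfrak n$.

If $a,b\in\exp\mathfrak g$ and $ab\in\exp\mathfrak n$, then

$$z\mapsto\log(ae^zb)\quad\text{is a volume preserving diffeomorphism of }\mathfrak n.\tag{2.1}$$

Indeed, $ae^zb=e^{\operatorname{Ad}(a)z}ab$, the map $\operatorname{Ad}(a)$ is unipotent, and Lebesgue measure on $\mathfrak n$ is a bi-invariant Haar measure of $\exp\mathfrak n$.

2.2. *Lifts and translations.* Fix $\alpha\in(1/4,H)$. By a rough path $\mathbf x$ we mean a geometric $\alpha$-Hölder rough path over $\mathbb R^d$, with time adjoined as coordinate $0$. We write $\|\mathbf x\|$ for its homogeneous norm and $\mathbf x_{s,t}\in\exp\mathfrak g$ for its iterated integrals up to level $N$. These satisfy $\mathbf x_{s,u}\mathbf x_{u,t}=\mathbf x_{s,t}$ and $|\mathbf x_{s,t}|\le C(1+\|\mathbf x\|)^N$. The lift of a Lipschitz path $x$ is denoted $S(x)$. We use two standard facts; see [11] and [17, Chapters 9 and 15].

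(R1) A rough path has a translate $\mathbf x+\phi$ by any Lipschitz path $\phi$. The translate is jointly continuous in $(\mathbf x,\phi)$, and

$$S(x)+\phi=S(x+\phi),\qquad\|\mathbf x+\phi\|\le C(\|\mathbf x\|+\|\dot\phi\|_\infty).$$

(R2) The lifts of the piecewise linear approximations of $B$ converge in probability to a rough path $\mathbf B$, and $\|\mathbf B\|$ has moments of all orders. The rescaled rough path $(\delta_{1/h}\mathbf B_{s+hu,s+hv})_{0\le u\le v\le1}$ has the law of $\mathbf B$.

For an interval $J=[u,v]$ we put

$$\xi_J(\mathbf x)=\log\big(\mathbf x_{u,v}\,e^{-(v-u)e_0}\big)\in\mathfrak n.$$

2.3. *Taylor expansion of solutions.* Equation (1.1) is understood as a rough differential equation driven by $\mathbf B$. For $H=1/2$ its solution is a Stratonovich solution [10, Theorem 10].

View $\bar V_0=\partial_t+V_0$ and $\bar V_i=V_i$, $i\ge1$, as first order operators. With $\mathrm{pr}(t,y)=y$, define a linear map $A_s:T^N\to\mathbb R^n$ by

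$$A_se_{i_1\cdots i_k}=(\bar V_{i_1}\cdots\bar V_{i_k}\mathrm{pr})(s,Y_s).$$

For proper $w$ we have $A_se_{[w]}=V_{[w]}(s,Y_s)$, where $V_{[w]}$ is the corresponding bracket of the $\bar V_i$.

Suppose the fields are of class $C^N_b$ in $(t,y)$ and $(N+1)H>1$. The Euler estimate ([13], [17, Chapter 10]) gives, for every $\beta<(N+1)H$,

$$|Y_t-A_s\mathbf B_{s,t}|\le K|t-s|^\beta,\qquad s\le t.\tag{2.2}$$

Here $K$ is bounded by a polynomial in the $C^N_b$ norms and in $\|\mathbf B\|$, for $\alpha$ close enough to $H$. If the fields are only $C^N$, we cut them off away from the trajectory, and (2.2) holds with some finite $K$.

2.4. *Regularity of measures.* Let $\varphi$ be a real even Schwartz function on $\mathbb R^n$ such that $\hat\varphi$ is supported in an annulus and $\sum_{k\ge1}\hat\varphi(2^{-k}\lambda)=1$ for large $|\lambda|$. Put $\varphi_\varepsilon=\varepsilon^{-n}\varphi(\cdot/\varepsilon)$. For a finite measure $\mu$ and $\sigma>0$, set

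$$\|\mu\|_\sigma=\mu(\mathbb R^n)+\sup_{\varepsilon=2^{-k},\,k\ge1}\varepsilon^{-\sigma}\|\varphi_\varepsilon*\mu\|_{L^1}.$$

This is the norm of the Besov space $B^\sigma_{1,\infty}$. If it is finite, then $\mu$ has a density, which lies in $W^{\sigma',1}$ for all $\sigma'<\sigma$.

We call $f$ an *$(\varepsilon,m)$-wave* in the direction $i$ if

$$|f|\le1,\qquad|\nabla f|\le\varepsilon^{-1},\qquad f=\varepsilon^m\partial_i^mf_0\quad\text{for some smooth }f_0\text{ with }|f_0|\le1.$$

For even $m$, dividing $\hat\varphi$ by $\sum_i\lambda_i^m$ shows that $\varphi=\sum_i\partial_i^m\varphi^0$ for a Schwartz function $\varphi^0$. By duality,

$$\|\varphi_\varepsilon*\mu\|_{L^1}\le C\sup\Big\{\Big|\int f\,d\mu\Big|:f\text{ an }(\varepsilon,m)\text{-wave}\Big\}.\tag{2.3}$$

**3. Bracket generating processes.**

3.1. *Definitions.* No filtration is involved in the following definition. The coefficients $A_s$ are arbitrary random variables.

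DEFINITION 1. Let $0<\rho<\beta$ and $G\in\mathcal F$. An $\mathbb R^n$-valued process $Y$ is *of type $(\rho,\beta)$ on $G$* if there are an integer $N$, a finite random variable $K\ge1$ and random linear maps $A_s:T^N\to\mathbb R^n$ such that, on $G$ and for all $0\le s\le t\le1$:

(a) $|A_s|\le K$ and $|Y_t-A_s\mathbf B_{s,t}|\le K|t-s|^\beta$;

(b) the restriction of $A_s$ to $\mathfrak n_\rho$ has a right inverse of norm at most $K$.

EXAMPLE 1. Let $Y$ solve (1.1) with random $C^N$ fields, where $(N+1)H>1$. Suppose that on $G$, for every $t$, the vectors $V_{[w]}(t,Y_t)$ span $\mathbb R^n$ as $w$ ranges over the proper words of length at most $N$ and weight at most $\rho$. By (2.2) and the compactness of $[0,1]$, $Y$ is of type $(\rho,\beta)$ on $G$ whenever $\rho<\beta<(N+1)H$.

EXAMPLE 2. Let $Y$ be controlled by $B$ in the sense of Gubinelli [18], with

$$Y_t-Y_s=Y'_s(B_t-B_s)+O(|t-s|^\beta),\qquad\beta>H.$$

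If $Y'$ is continuous and each $Y'_s$ is onto, then $Y$ is of type $(H,\beta)$.

By the *law on $G$* of a random variable $Z$ we mean the measure $\mathbb P(G\cap\{Z\in\cdot\})$.

3.2. *Existence of densities.*

THEOREM 1. *Let $Y$ be of type $(\rho,\beta)$ on $G$.*

*(i) There is a deterministic set $E\subset[0,1]$ with $\dim E\le\rho/\beta$ such that, for all $k$ and all distinct $t_1,\dots,t_k\notin E$, the law on $G$ of $(Y_{t_1},\dots,Y_{t_k})$ is absolutely continuous.*

*(ii) Suppose that $K$ has moments of all orders, and let $\mu_t$ be the law on $G$ of $Y_t$. For every $\sigma>0$,*

$$\dim\{t:\|\mu_t\|_\sigma=\infty\}\le\rho\Big(2\sigma+\frac{1+\sigma}\beta\Big).$$

*Moreover, $\int_0^1\|\mu_t\|_\sigma^r\,dt<\infty$ if $r\ge2$ and $\rho\,(r\sigma+(1+\sigma)/\beta)<1$.*

REMARK 1. By (R2), any compact interval may replace $[0,1]$. Call a set $E$ *sufficient for $G$* if the absolute continuity in (i) holds for times outside $E$. We shall use two observations.

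- If $E_i$ is sufficient for $G_i$ for each $i\ge1$, then $\bigcup_iE_i$ is sufficient for $\bigcup_iG_i$.
- If every $E_i$ is sufficient for $G$, then so is $\limsup_iE_i$, and its dimension is at most $\limsup_i\dim E_i$.

The proof rests on five lemmas. The first two show that finitely many Gaussian perturbations smooth the iterated integrals of any deterministic rough path. We write $x\cdot\phi=\sum_ax_a\phi_a$.

LEMMA 1. *Let $J\subset[0,1]$ be a compact interval with nonempty interior. There are smooth paths $\phi_0,\dots,\phi_D$ in $\mathbb R^d$, starting from $0$ and with derivatives supported in the interior of $J$, with the following property. For every rough path $\mathbf x$, the function*

$$\Delta_{\mathbf x}(x)=\det\frac{\partial\,\xi_J(\mathbf x+x\cdot\phi)}{\partial(x_1,\dots,x_D)},\qquad x=(x_0,\dots,x_D),$$

*is a polynomial of degree at most $ND$. Its leading homogeneous part is nonzero and does not depend on $\mathbf x$.*

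PROOF. We first treat $\mathbf 0=S(0)$, by an accessibility argument from control theory [29]. Let $J=[u,v]$. The derivative of $k\mapsto S(k)_{u,v}$ in the direction $\phi$ is

$$\Big(\sum_{i=1}^d\int_J\operatorname{Ad}(S(k)_{u,t})e_i\,d\phi^i_t\Big)S(k)_{u,v}.\tag{3.1}$$

Among all $t_0\in[u,v)$ and all Lipschitz paths $k$ on $[u,t_0]$, choose a pair that maximizes the dimension of

$$\mathcal V=\operatorname{span}\{\operatorname{Ad}(S(k)_{u,t})e_i:\ u\le t\le t_0,\ i\ge1\}\subset\mathfrak n.$$

Put $a=S(k)_{u,t_0}$. Continuing $k$ by short segments cannot enlarge $\mathcal V$. Hence

$$\operatorname{Ad}(ae^{t_1v_1}\cdots e^{t_lv_l})e_i\in\mathcal V$$

for all $v_1,\dots,v_l\in e_0+\mathbb R^d$ and all small $t_1,\dots,t_l\ge0$. Differentiating at zero gives

$$\operatorname{Ad}(a)[v_1,[\dots,[v_l,e_i]]]\in\mathcal V.$$

Since $e_0+\mathbb R^d$ spans $\mathbb R^{1+d}$, we obtain $\mathcal V\supset\operatorname{Ad}(a)\mathfrak n=\mathfrak n$.

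Extend $k$ to $J$. The spanning property is stable under small changes of $\dot k$ in $L^1$, so we may assume that $\dot k$ is smooth and supported in the interior of $J$. Take $\phi_0=k$, and choose $\phi_1,\dots,\phi_D$ so that the vectors (3.1) are independent. Then $\Delta_{\mathbf 0}(1,0,\dots,0)\ne0$.

Now let $\mathbf x$ be arbitrary, and let $n(w)$ be the number of nonzero letters of $w$. The coefficient of $e_w$ in $(\mathbf x+x\cdot\phi)_{u,v}$ is a polynomial in $x$ of degree at most $n(w)$. Its homogeneous part of degree $n(w)$ is the coefficient of $e_w$ in $(\mathbf 0+x\cdot\phi)_{u,v}$. For Lipschitz paths this follows from multilinearity, and it extends to rough paths by (R1). Since $n(\cdot)$ is a grading of $T^N$, the same holds for $\xi_J$.

Take a basis of $\mathfrak n$ made of brackets $e_{[w_i]}$. The $i$th row of the Jacobian matrix has degree at most $n(w_i)-1$. Therefore $\Delta_{\mathbf x}$ has degree at most $\sum_i(n(w_i)-1)$, and its homogeneous part of that degree is $\Delta_{\mathbf 0}$. □

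LEMMA 2. *For every $m$ there are smooth paths $\psi_1,\dots,\psi_M:[0,1]\to\mathbb R^d$, zero near $0$ and constant near $1$, with the following property. Let $g$ be standard normal in $\mathbb R^M$ and let $c>0$. For every rough path $\mathbf x$, the variable $\xi_{[0,1]}(\mathbf x+cg\cdot\psi)$ has a density $p$ on $\mathfrak n$, and*

$$\|p\|_{W^{m,1}}\le C(1+\|\mathbf x\|)^C,$$

*where $C$ does not depend on $\mathbf x$.*

PROOF. Cut $[0,1]$ into $L$ equal intervals $J_l$, where $L>8(m+1)ND$. Let $\psi$ consist of the $L$ families $\phi^l$ given by Lemma 1. For $x=(x^1,\dots,x^L)$ with $x^l\in\mathbb R^{D+1}$, put

$$\xi(x)=\xi_{[0,1]}(\mathbf x+cx\cdot\psi).$$

This polynomial has degree at most $N$. By (R1) it is bounded by $C(1+\|\mathbf x\|)^C$ on the unit ball, and hence so are its coefficients.

For each $l$, multiplicativity gives $\xi(x)=\log(ae^zb)$, where $z=\xi_{J_l}(\mathbf x+cx^l\cdot\phi^l)$ and $a,b$ do not depend on $x^l$. By (2.1), one of the $D\times D$ minors of $\nabla\xi$ equals $\pm c^D\Delta^l_{\mathbf x}(cx^l)$. The Cauchy–Binet formula yields

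$$\Gamma(x):=\det(\nabla\xi\,\nabla\xi^*)\ge c^{2D}\max_l\Delta^l_{\mathbf x}(cx^l)^2.$$

The Carbery–Wright inequality [7] states that a nonzero polynomial $Q$ of degree at most $q$ satisfies

$$\mathbb P\big(|Q(g)|\le\eta\|Q(g)\|_{L^2}\big)\le Cq\,\eta^{1/q}.$$

By Lemma 1 and equivalence of norms, the $L^2$ norms of the variables $\Delta^l_{\mathbf x}(cg^l)$ are bounded below uniformly in $\mathbf x$. These $L$ variables are independent, so

$$\mathbb P(\Gamma(g)\le\eta^2)\le C\eta^{L/(ND)}.$$

Consequently $\mathbb E\,\Gamma(g)^{-4(m+1)}\le C$, uniformly in $\mathbf x$.

Let $Z_i$ be the $i$th column of $\nabla\xi^*(\nabla\xi\nabla\xi^*)^{-1}$. Then $\Gamma Z_i$ is a polynomial, and $(\partial_if)\circ\xi=Z_i\cdot\nabla(f\circ\xi)$ for every test function $f$. Repeated Gaussian integration by parts gives, for $|\gamma|\le m+1$,

$$\mathbb E\,(\partial^\gamma f)(\xi(g))=\mathbb E\big[f(\xi(g))\,Q_\gamma(g)\,\Gamma(g)^{-2|\gamma|}\big].$$

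Here $Q_\gamma$ is a polynomial of bounded degree whose coefficients are bounded by $C(1+\|\mathbf x\|)^C$. Each integration is justified by inserting a smooth function of $\Gamma/\eta$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and letting $\eta\to0$ by dominated convergence.

By Cauchy–Schwarz, all derivatives of order at most $m+1$ of the law of $\xi(g)$ are measures of total variation at most $C(1+\|\mathbf x\|)^C$. Those of order at most $m$ are therefore integrable functions. □

We extend the $\psi_a$ to smooth functions on $\mathbb R$ that are supported in $(0,3)$ and constant on $[1,2]$. For $0<h\le1$ and integers $0\le j<1/h$, put

$$\psi^j(t)=h^H\psi(t/h-j).$$

The next lemma finds independent copies of these perturbations inside $B$.

LEMMA 3. *There is $c>0$ such that for every $h\in(0,1]$, on an extension of the probability space,*

$$\mathbf B=\mathbf B'+c\sum_jg_j\cdot\psi^j.$$

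*Here the $g_j$ are independent standard normal vectors of $\mathbb R^M$, and $\mathbf B'$ is a random rough path independent of $(g_j)$.*

PROOF. Let $\nu$ be an $\mathbb R^d$-valued measure on $[0,1]$ with finite support and total mass zero. The variables $B(\nu)=\int B\cdot d\nu$ are dense in the Gaussian space of $B$. The spectral representation of $B$ reads

$$\mathbb E\,B(\nu)^2=c_H\int|\hat\nu(\lambda)|^2|\lambda|^{-1-2H}\,d\lambda.$$

Let $\phi=\sum_jx_j\cdot\psi^j$. The supports of the $\psi^j$ have bounded overlap, so

$$\|\phi\|_{L^2}+h^2\|\phi''\|_{L^2}\le Ch^{H+1/2}|x|.$$

Since $|\lambda|^{1+2H}\le h^{-1-2H}(1+h^4\lambda^4)$, we get $\int|\hat\phi|^2|\lambda|^{1+2H}d\lambda\le C|x|^2$. By Cauchy–Schwarz there is $c>0$, independent of $h$, such that

$$c\,\Big|\int\phi\cdot d\nu\Big|\le|x|\,\|B(\nu)\|_{L^2}.$$

Thus the map $\Lambda:B(\nu)\mapsto(c\int\psi^j_a\cdot d\nu)_{j,a}$ extends to a contraction from the Gaussian space to a Euclidean space. The images under $\Lambda^*$ of the basis vectors form a Gaussian vector $g^0$ with covariance $\Lambda\Lambda^*$. Take a standard normal vector $\zeta$ independent of $\mathcal F$, and put

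$$g=g^0+(1-\Lambda\Lambda^*)^{1/2}\zeta.$$

Then $g$ is standard normal and $\mathbb E[gB(\nu)]=\Lambda B(\nu)$. It follows that $B'=B-c\sum_jg_j\cdot\psi^j$ is uncorrelated with $g$. The two are jointly Gaussian, hence independent.

Finally, by (R1) and (R2), the rough path $\mathbf B'=\mathbf B-c\sum_jg_j\cdot\psi^j$ is the limit in probability of the lifts of the piecewise linear approximations of $B'$. It is therefore a function of $B'$. □

The bracket condition enters through the following estimate.

LEMMA 4. *Given $N$ and $m$, there are $c_0,C>0$ with the following property. Let $R\ge1$ and $h\le1$. Suppose that:*

- *$A:T^N\to\mathbb R^n$ has norm at most $R$, and its restriction to $\mathfrak n_\rho$ has a right inverse of norm at most $R$;*
- *$a,b\in T^N$ satisfy $|a-1|,|b-1|\le c_0R^{-2}$;*
- *$z=\delta_h\xi$, where $\xi$ is a random element of $\mathfrak n$ with density $p\in W^{m,1}$.*

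*Then every $(\varepsilon,m)$-wave $f$ satisfies*

$$|\mathbb Ef(A(ae^zb))|\le CR^C(\varepsilon h^{-\rho})^m\|p\|_{W^{m,1}}+\mathbb P(|z|>c_0R^{-2}).$$

PROOF. Put $F(z)=A(ae^zb)$, and let $U_0$ be the given right inverse. If $c_0$ is small, then $dF(z)$ is within $1/(2R)$ of $A|_{\mathfrak n}$ on the ball $|z|\le2c_0R^{-2}$. On this ball,

$$U(z)=U_0\,(dF(z)U_0)^{-1}$$

is a right inverse of $dF(z)$. Its columns $U_i$ take values in $\mathfrak n_\rho$, and their derivatives up to order $m$ are bounded by $CR^C$.

Choose a smooth $0\le\chi\le1$, supported inside this ball and equal to $1$ for $|z|\le c_0R^{-2}$, with the same bounds on its derivatives. Inserting $\chi(z)$ changes the expectation by at most the last term of the claimed estimate.

Let $p_h$ be the density of $z$, and write $f=\varepsilon^m\partial_i^mf_0$. Starting from $u=\chi p_h$, apply $m$ times the identity

$$\int(\partial_if_1)(F)\,u\,dz=-\int f_1(F)\operatorname{div}(uU_i)\,dz,$$

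which holds for smooth $f_1$. Only derivatives in directions of $\mathfrak n_\rho$ fall on $p_h$. The dilation $\delta_{1/h}$ has norm at most $h^{-\rho}$ on $\mathfrak n_\rho$. Hence these derivatives, up to order $m$, have $L^1$ norm at most $Ch^{-\rho m}\|p\|_{W^{m,1}}$. Since $|f_0|\le1$, the estimate follows. □

We now come to the step which deals with anticipation. Let $Y$ be of type $(\rho,\beta)$ on $G$, and assume that $K$ has moments of all orders. Fix $\sigma>0$ and $\rho'>\rho$ with $\rho'(1+\sigma)<\beta$. Fix an even $m$ with $m(1-\rho/\rho')\ge\sigma+1$, and take $\psi$ and $c$ from Lemmas 2 and 3. For $\varepsilon\le1/2$, put

$$h=\varepsilon^{1/\rho'},\qquad\tau=\varepsilon^{(1+\sigma)/\beta}\ge h,\qquad I_j=[(j+1)h,(j+2)h].$$

LEMMA 5. *Let $q\in(0,1]$. For each $\varepsilon\le1/2$ there are numbers $\iota_j\in[0,2]$, $0\le j\le q/h-2$, such that*

$$\sum_j\iota_j^2\le C\tau^{-1}\log(1/\varepsilon)\tag{3.2}$$

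*and the following holds. Let $t_1,\dots,t_k\in[0,1]$, with $t_l\in I_j$ and $t_i\notin(jh,q+6\tau)$ for $i\ne l$. Let $f$ be an $(\varepsilon,m)$-wave on $(\mathbb R^n)^k$ whose direction belongs to the $l$th factor. Then*

$$|\mathbb E\,1_Gf(Y_{t_1},\dots,Y_{t_k})|\le\iota_j+C_k\varepsilon^\sigma.\tag{3.3}$$

*The constants do not depend on $\varepsilon$, $j$, $f$ or the times.*

PROOF. We may assume that $\varepsilon$ is small. Let $R=\varepsilon^{-\eta}$, where $\eta\in(0,1)$ will be fixed at the end. Put $G'=G\cap\{2K\le R\}$, so that $\mathbb P(G\setminus G')\le C\varepsilon^\sigma$.

*Step 1: encoding the coefficients.* On $G'$, for each multiple $s$ of $\tau$ in $[0,1]$, round the entries of $A_s$ to multiples of $\varepsilon^{1+\sigma}$. The resulting maps $\hat A_s$ satisfy the first assumption of Lemma 4. Let $\Theta$ be the list $(\hat A_s)_s$ on $G'$, and a separate symbol off $G'$. Counting its possible values bounds its Shannon entropy:

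$$\operatorname{Ent}(\Theta)\le C\tau^{-1}\log(1/\varepsilon).\tag{3.4}$$

Let $s(t)$ be the largest multiple of $\tau$ not exceeding $\max(t-2h,0)$. Then $t-3\tau\le s(t)\le t$, and $s(t_l)\le jh$. Put $\hat Y_t=\hat A_{s(t)}\mathbf B_{s(t),t}$. By Definition 1(a),

$$\mathbb E\,1_{G'}|Y_t-\hat Y_t|\le C\varepsilon^{1+\sigma}.$$

Since $|\nabla f|\le1/\varepsilon$, it is enough to prove the bound (3.3) for $|\mathbb E\Phi|$, where

$$\Phi=1_{G'}f(\hat Y_{t_1},\dots,\hat Y_{t_k}).$$

*Step 2: decoupling.* Decompose $\mathbf B$ as in Lemma 3, and put

$$W_j=\big(\mathbf B',\ (g_i:\ i<j\text{ or }ih\ge q)\big).$$

Recall that $\psi^i$ is supported in $(ih,(i+3)h)$. The increments of $\mathbf B$ within $[0,jh]$, and those within $[q+3h,1]$, are therefore functions of $W_j$. So $\hat Y_{t_i}$ is a function of $(\Theta,W_j)$ for $i\ne l$. The increments within $[0,(j+2)h]$ are functions of $(W_j,g_j,g_{j+1})$. Hence $\Phi$ is a function of $(\Theta,W_j,g_j,g_{j+1})$, bounded by $1$.

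Put

$$\mathcal I_j=\operatorname{Ent}(\Theta\mid W_j)-\operatorname{Ent}(\Theta\mid W_{j+2})\ge0.$$

The sums over even and odd $j$ telescope, so $\sum_j\mathcal I_j\le2\operatorname{Ent}(\Theta)$.

The variable $W_{j+2}$ consists of $W_j$ and the pair $(g_j,g_{j+1})$, and this pair is independent of $W_j$. By the chain rule, $\mathcal I_j$ is the mutual information between $(\Theta,W_j)$ and $(g_j,g_{j+1})$. In other words, it is the relative entropy of their joint law with respect to the product of their laws.

Write $\tilde{\mathbb E}$ for expectation under this product. Pinsker's inequality gives

$$|\mathbb E\Phi-\tilde{\mathbb E}\Phi|\le\iota_j:=\min\big(2,\sqrt{2\mathcal I_j}\big).$$

The bound (3.2) follows from (3.4).

*Step 3: smoothing.* Write $\mathbf B_{s(t_l),t_l}=ae^zb$, where

$$a=\mathbf B_{s(t_l),jh},\qquad z=\xi_{[jh,(j+1)h]}(\mathbf B),\qquad b=e^{he_0}\mathbf B_{(j+1)h,t_l}.$$

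Neither $a$ nor $b$ depends on $g_j$, because $\psi^j$ is constant on $[0,jh]$ and on $I_j$. Rescale $\mathbf B$ from $[jh,(j+1)h]$ to $[0,1]$ as in (R2), translate by $-cg_j\cdot\psi$, and call the result $\mathbf x$. Then $\mathbf x$ is a function of $W_j$, and

$$z=\delta_h\,\xi_{[0,1]}(\mathbf x+cg_j\cdot\psi).$$

Under the product law, $(W_j,g_j,g_{j+1})$ keeps its original distribution. By (R1) and (R2), all moments of

$$\|\mathbf x\|\qquad\text{and}\qquad\tau^{-H}\big(|a-1|+|b-1|+|z|\big)$$

are bounded uniformly. Take $2\eta<H(1+\sigma)/\beta$. Then, outside an event of probability at most $C\varepsilon^\sigma$,

$$\|\mathbf x\|\le R\qquad\text{and}\qquad|a-1|,\,|b-1|,\,|z|\le c_0R^{-2}.$$

Under the product law, $g_j$ is also standard normal and independent of $(\Theta,W_j,g_{j+1})$. Condition on the latter variables. This freezes $1_{G'}$, $\hat A_{s(t_l)}$, $a$, $b$, $\mathbf x$ and all the arguments of $f$ except the $l$th. Lemmas 2 and 4 now give

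$$|\tilde{\mathbb E}\Phi|\le CR^{C_1}(\varepsilon h^{-\rho})^m+C\varepsilon^\sigma\le C\varepsilon^{\sigma+1-C_1\eta}+C\varepsilon^\sigma.$$

The exponent $C_1$ depends neither on $\eta$ nor on $k$. Requiring also $\eta\le1/C_1$ completes the proof. □

PROOF OF THEOREM 1. Assume first that $K$ has moments of all orders. Fix $\sigma,\rho'$ as above and $q\in(0,1]$. For dyadic $\varepsilon$, let $E_\varepsilon$ be the union of the intervals $I_j$ with $\iota_j>\varepsilon^\sigma$. By (3.2), the number of these intervals is at most

$$Ch^{-\vartheta}\log(1/h),\qquad\vartheta=\rho'\Big(2\sigma+\frac{1+\sigma}\beta\Big).$$

They have length $h$, so the set of points lying in infinitely many $E_\varepsilon$ has dimension at most $\vartheta$. Let $E(\sigma,\rho')$ be the union of these sets over rational $q$, together with $\{0,1\}$.

Take $t_1<\dots<t_k$ outside $E(\sigma,\rho')$, and put $t_{k+1}=1$. For each $l$ choose a rational $q\in(t_l,t_{l+1})$. For all small dyadic $\varepsilon$, Lemma 5 applies with this $q$ and with $\iota_j\le\varepsilon^\sigma$. By (2.3) in dimension $nk$, the law on $G$ of $(Y_{t_1},\dots,Y_{t_k})$ has finite norm $\|\cdot\|_\sigma$.

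Taking $k=1$ and $\rho'\downarrow\rho$ proves the dimension bound in (ii), which needs proof only when its right side is less than $1$. Letting also $\sigma\downarrow0$ and using Remark 1 proves (i). For general $K$, apply this to the events $G\cap\{K\le i\}$ and use Remark 1 again.

It remains to prove the integral bound. Take $q=k=1$. The intervals $I_j$ cover $[0,1]$ except for a set of measure at most $2h$. Since $r\ge2$, the estimates (2.3), (3.2) and (3.3) give

$$\int_0^1\|\varphi_\varepsilon*\mu_t\|_{L^1}^r\,dt\le C\big(\varepsilon^{r\sigma}+h\tau^{-1}\log(1/\varepsilon)\big).$$

If $\rho'(r\sigma+(1+\sigma)/\beta)<1$, the right side is at most $C\varepsilon^{r\sigma}$. Apply this with $\rho'$ close to $\rho$ and with a slightly larger $\sigma$, and sum over dyadic $\varepsilon$. □

3.3. *Sharpness.* The first result shows that the dimension in Theorem 1(i) cannot be lowered.

THEOREM 2. *Let $\rho$ be the weight of a nonzero bracket $e_{[w]}$ with $w$ proper, and let $\beta>\rho$. There are a process $Y$ of type $(\rho,\beta)$ on an event of full probability, and a compact set $E$ of dimension $\rho/\beta$, such that the law of $Y_t$ is singular for every $t\in E$.*

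PROOF. We work modulo the words of weight greater than $\rho$, and identify the group $\mathcal N=\exp\mathfrak n_\rho$ with $\mathfrak n_\rho\cong\mathbb R^n$. The unit vector $v$ proportional to the given bracket is central.

The process $X_t=e^{-te_0}\mathbf B_{0,t}$ takes values in $\mathcal N$. It solves (1.1) with $V_0(X)=Xe_0-e_0X$ and $V_i(X)=Xe_i$. For proper words $u$ we have $V_{[u]}(X)=Xe_{[u]}$, so $X$ is of type $(\rho,\beta)$ by Example 1.

Let $z$ be a real process with $C^\beta$ paths. Then $Y_t=X_te^{z_tv}$ is of the same type. Indeed, in exponential coordinates $Y_t=X_t+z_tv$. The Taylor expansion of $z$ changes $A_s$ only on the powers of $e_0$, and so leaves $A_s$ unchanged on $\mathfrak n$. We shall choose $z$ so as to push $Y$ into thin sets.

*The times.* Take $\tau_k\downarrow0$, and define

$$\lambda_k=2^{-k}\tau_k^\beta,\qquad r_k^\rho=2^{-k}\lambda_k,\qquad U_k=\delta_{r_k}U,$$

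where $U$ is the closed unit ball. By scaling, there are $c_k\in(0,1/4]$, independent of the sequence $(\tau_k)$, such that

$$\mathbb P\big(\mathbf B_{s,t}e^{-(t-s)e_0}\notin U_k\big)\le2^{-k}\qquad\text{for }0\le t-s\le h_k:=c_kr_k.\tag{3.5}$$

Note that $h_k\le\tau_k/4$. Put

$$E=[0,1]\cap\bigcap_k\bigcup_i[i\tau_k,i\tau_k+h_k].$$

Let $\tau_k$ decrease so fast that $h_k$ decreases and

$$2\sum_{l>k}\lambda_l\le r_k^\rho,\qquad\frac{\log h_k}{\log\tau_k}\to\frac\beta\rho,\qquad\frac{\log h_{k-1}}{\log\tau_k}\to0.$$

Each interval of generation $k-1$ contains about $h_{k-1}/\tau_k$ intervals of generation $k$, separated by gaps of at least $\tau_k/2$. The mass distribution principle [15, Example 4.6] gives $\dim E\ge\rho/\beta$. The obvious covers give the reverse inequality.

*The thin sets.* Let $\Sigma_k=U_ke^{[-\lambda_k,\lambda_k]v}$. Its volume is at least $C^{-1}2^k|U_k|$. Choose a maximal set $P_k\subset\mathcal N$ such that the sets $y\Sigma_k$, $y\in P_k$, are disjoint. By maximality,

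$$\mathcal N=P_kU_k^2\,e^{[-2\lambda_k,2\lambda_k]v}.\tag{3.6}$$

For a compact set $Q$, disjointness shows that at most $C_Q/|\Sigma_k|$ of the sets $yU_k^4$, $y\in P_k$, meet $Q$. Since $|U_k^4|=C|U_k|$,

$$|Q\cap P_kU_k^4|\le C_Q2^{-k}.\tag{3.7}$$

*The perturbation.* Let $0\le\chi\le1$ be smooth, equal to $1$ on $[-1/4,1/4]$ and supported in $(-1/2,1/2)$. Put

$$z=\sum_kz^k,\qquad z^k_t=\sum_ia_{k,i}\,\chi(t/\tau_k-i).$$

The coefficients are defined by induction on $k$. For $s=i\tau_k\in[0,1]$, let $a_{k,i}$ be the least number in $[-2\lambda_k,2\lambda_k]$ for which

$$X_s\,e^{(z^1_s+\dots+z^k_s)v}\in P_kU_k^2.$$

It exists by (3.6), and it is measurable because $P_kU_k^2$ is closed. We have $\|z^k\|_{C^\beta}\le C2^{-k}$, so $z\in C^\beta$.

Let $t\in E$, and let $s_k$ be the multiple of $\tau_k$ with $0\le t-s_k\le h_k$. The functions $z^1,\dots,z^k$ are constant on $[s_k,t]$. With $\kappa_u(y)=e^{-ue_0}ye^{ue_0}$, we therefore have

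$$Y_t=\kappa_{t-s_k}\Big(X_{s_k}e^{\sum_{l\le k}z^l_{s_k}v}\cdot\mathbf B_{s_k,t}e^{-(t-s_k)e_0}\cdot e^{\sum_{l>k}z^l_tv}\Big).$$

The first factor lies in $P_kU_k^2$ and the last in $U_k$. By (3.5), almost surely the middle factor lies in $U_k$ for all large $k$. Hence $Y_t$ lies almost surely in the deterministic set $\limsup_k\kappa_{t-s_k}(P_kU_k^4)$. The maps $\kappa_u$ are linear, preserve volume and have bounded inverses for $0\le u\le1$. So this set is null by (3.7). □

For smooth elliptic equations we have $\rho=H$ and $\beta$ arbitrarily large, and the bound in Theorem 1(ii) becomes $2H\sigma$. This too is optimal.

THEOREM 3. *Let $d=n=1$, $0<a\le1$ and $\sigma>a/(2H)$. On an extension of the probability space there is a bounded random variable $y_0$ such that the law $\mu_t$ of $y_0+B_t$ satisfies $\|\mu_t\|_\sigma=\infty$ for all $t$ in a set $E$ of dimension $a$. If $a=1$, one can take $E=[0,1]$.*

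PROOF. Let $E$ be a self-similar Cantor set of dimension $a$, or $[0,1]$ if $a=1$. Let $\nu$ be its natural probability measure, so that $\nu([t-r,t+r])\asymp r^a$ for $t\in E$ and $r\le1$. Put

$$F_k=\int e^{i2^kB_u}\,d\nu(u).$$

Local nondeterminism [5] states that, for $u_1\le\dots\le u_{2p}$,

$$\operatorname{Var}\sum_lx_l(B_{u_l}-B_{u_{l-1}})\ge c_p\sum_lx_l^2(u_l-u_{l-1})^{2H}.$$

Expand $\mathbb E|F_k|^{2p}$ and order the $2p$ times. For even $l$, the coefficient $x_l$ of the $l$th increment is a sum of an odd number of signs, so $|x_l|\ge1$. Hence

$$\mathbb E|F_k|^{2p}\le C_p\Big(\iint e^{-c_p4^k|u-u'|^{2H}/2}\,d\nu(u)\,d\nu(u')\Big)^p\le C_p2^{-kpa/H}.$$

Choose $b$ with $a/H-\sigma<b<a/(2H)$. Then $\pi_k=\mathbb P(2^{kb}|F_k|>1)$ decays faster than any power of $2^{-k}$. Let $F'_k=2^{kb}F_k1_{\{2^{kb}|F_k|\le1\}}$. Given $B$, sample $y_0$ on $[0,2\pi]$ from the probability density

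$$\frac1{2\pi}\Big(1+\sum_{k\ge1}\frac1{2k^2}\operatorname{Re}\big(e^{i2^kx}F'_k\big)\Big).$$

Then $\mathbb E[e^{i2^ky_0}\mid B]=\overline{F'_k}/(4k^2)$, and therefore

$$\mathbb E\,e^{i2^k(y_0+B_t)}=\frac{2^{kb}}{4k^2}\Big(\int e^{-4^k|t-u|^{2H}/2}\,d\nu(u)+O(\pi_k)\Big).$$

For $t\in E$ and large $k$, the modulus of this expression is at least $C^{-1}k^{-2}2^{k(b-a/H)}$. This is not $O(2^{-k\sigma})$, as it would be if $\|\mu_t\|_\sigma$ were finite. □

**4. Anticipating equations.**

4.1. *Hörmander's theorem.* Let $y_0$ be any random variable. Let $V_0,\dots,V_d$ be measurable in $\omega$ and almost surely smooth in $(t,y)$. Let $Y$ be a process that almost surely solves (1.1) on $[0,1]$ in the rough path sense. Such a process exists and is unique if, for instance, the fields are almost surely bounded together with their derivatives. Put

$$\lambda_\rho=\inf_{0\le t\le1}\ \inf_{|u|=1}\ \sum_{w\text{ proper},\ \|w\|\le\rho}\langle V_{[w]}(t,Y_t),u\rangle^2.$$

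THEOREM 4. *(i) Assume that almost surely, for every $t$, the vectors $V_{[w]}(t,Y_t)$ with $w$ proper span $\mathbb R^n$. Then there is a deterministic set $E$ with $\dim E=0$ such that $(Y_{t_1},\dots,Y_{t_k})$ has a density for all distinct $t_1,\dots,t_k\in[0,1]\setminus E$.*

*(ii) Assume that $|y_0|$, $1/\lambda_\rho$ and all the $C^N_b$ norms of the fields have moments of all orders. Then the law $\mu_t$ of $Y_t$ satisfies*

$$\dim\{t:\|\mu_t\|_\sigma=\infty\}\le2\rho\sigma\qquad\text{for all }\sigma>0,$$

*and*

$$\int_0^1\|\mu_t\|_\sigma^r\,dt<\infty\qquad\text{for }r\ge2\text{ and }\sigma<\frac1{r\rho}.$$

PROOF. By compactness of $[0,1]$, the events $G_\rho=\{\lambda_\rho>0\}$, $\rho\in\mathbb N$, cover $\Omega$ up to a null set. By Example 1, $Y$ is of type $(\rho,\beta)$ on $G_\rho$ for every $\beta>\rho$. Apply Theorem 1(i) and let $\beta\to\infty$. Remark 1 gives a set of dimension zero that is sufficient for $G_\rho$. The union of these sets proves (i).

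Under the assumptions of (ii), Section 2.3 shows that for every $\beta$ the variable $K$ can be chosen with moments of all orders. Apply Theorem 1(ii) and let $\beta\to\infty$. □

Since $y_0$ is arbitrary, Theorem 4(i) covers every measurable solution of a boundary value problem for (1.1), whether or not that solution is unique.

REMARK 2. The set $E$ cannot always be taken countable. In the proof of Theorem 2, take instead $\lambda_k=2^{-k}\tau_k^{\beta+k}$, with $\tau_k$ decreasing rapidly. Then $z$ is smooth and the set of singular times contains a Cantor set. The process $Y$ solves (1.1) with drift $V_0+\dot z_tv$, and the brackets are unchanged because $v$ is central.

REMARK 3. In contrast with the classical theorem, a bracket condition at the initial point is not enough. Let $\chi$ be smooth, with $\chi(0)=1$ and $\chi=0$ on $[1/2,1]$. The solution of $dY=\chi(t)\,dB$ with $y_0=-\int_0^1\chi\,dB$ vanishes on $[1/2,1]$.

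REMARK 4. For $C^N$ fields as in Example 1, the same argument gives $\dim E\le\rho/((N+1)H)$. For an elliptic Brownian equation with $C^2$ fields, this bound is $1/3$.

4.2. *A Krylov estimate.*

COROLLARY 1. *Under the assumptions of Theorem 4(ii), let $1<q\le2$ and $p\ge1$ satisfy $1/q+\rho n/p<1$. Then, for every Borel function $f$,*

$$\mathbb E\int_0^1|f(t,Y_t)|\,dt\le C\|f\|_{L^q([0,1];L^p(\mathbb R^n))}.$$

PROOF. Let $r$ and $p'$ be the conjugate exponents of $q$ and $p$. Choose $\sigma$ with $n/p<\sigma<1/(r\rho)$. Bernstein's inequality gives $\|\mu_t\|_{L^{p'}}\le C\|\mu_t\|_\sigma$. Conclude by Hölder's inequality and Theorem 4(ii). □

For elliptic Brownian equations the condition reads $2/q+n/p<2$, which is the condition for Brownian motion itself.

4.3. *Null sets.* Since the data in Theorem 4 are arbitrary, we can obtain statements that hold for all equations at once. Such an exchange of quantifiers is not automatic, as Davie [13] showed for uniqueness.

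COROLLARY 2. *Let $Z\subset[0,1]\times\mathbb R^n$ be a Borel set of Lebesgue measure zero. Almost surely, the following holds simultaneously for all initial points and all $C_b^\infty$ vector fields whose brackets $V_{[w]}$, $w$ proper, span at every point: the solution of (1.1) satisfies*

$$\int_0^1 1_Z(t,Y_t)\,dt=0.$$

PROOF. The data form a Borel subset of the Polish space $\mathbb R^n\times C^\infty$, with the topology of local uniform convergence of all derivatives. The integral is a Borel function of the data and the rough path.

Suppose that, with positive probability, some choice of data makes the integral positive. The measurable selection theorem then provides random data for which the integral has positive expectation. For these data, Theorem 4(i) and Fubini's theorem show that the expectation is zero, a contradiction. □

4.4. *Invariant measures.* Let $V_0,\dots,V_d$ be deterministic, time independent smooth vector fields on a compact manifold $\mathcal M$ without boundary. They generate a flow $\Phi_t(\omega,x)$, which is a cocycle over the shift $\theta_t$ of a two-sided $B$; see [1, 2]. An *invariant measure* is a probability measure on $\Omega\times\mathcal M$ that has first marginal $\mathbb P$ and is preserved by the maps

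$$(\omega,x)\mapsto(\theta_t\omega,\Phi_t(\omega,x)).$$

For $H=1/2$, the classical theorem applies to Markov invariant measures, under which $x$ is independent of the future noise. In general $x$ depends on both the past and the future. This is the case for the intermediate Oseledets spaces of a linear equation, whose laws Imkeller [20] studied by Malliavin calculus.

COROLLARY 3. *Suppose that the brackets $V_{[w]}$, $w$ proper, span the tangent space at every point of $\mathcal M$. Then the marginal on $\mathcal M$ of every invariant measure is absolutely continuous.*

PROOF. Equip $\Omega\times\mathcal M$ with the invariant measure. On this space $B$ keeps its law, and $Y_t=\Phi_t(\omega,x)$ solves (1.1) with the anticipating initial value $x$.

Let $I$ be a compact interval with rational endpoints, and let $G$ be the event that $Y(I)$ lies in a given chart of a finite atlas. By Example 1, Theorem 1(i) and Remark 1, the law on $G$ of $Y_t$ is absolutely continuous for almost every $t\in I$.

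There are countably many pairs $(I,G)$. For each $t$, the events $G$ with $t\in I$ cover the probability space. So $Y_t$ has an absolutely continuous law for almost every $t$. By invariance, this law is the marginal on $\mathcal M$ for every $t$. □
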